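\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
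\newcommand{\fe}{\mathfrak e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\wH}{\widehat{\mathcal H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\MTM}{MTM}
\DeclareMathOperator{\IrrMHM}{IrrMHM}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Hypergeometric twistor $\cD$-modules with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F10, 32C38}
\keywords{Twistor D-modules, irregular Hodge modules, hypergeometric D-modules, Mellin transformation}

\begin{abstract}
We classify the simple twistor $\cD$-modules of Euler characteristic one on an algebraic torus of any dimension, integrable or not, and give closed formulas for their $\cR$-modules and their sesquilinear pairings. In dimension one we lift every hypergeometric $\cD$-module with complex parameters, reducible or not, to an explicit mixed twistor $\cD$-module. In the irreducible case we decide exactly when the homogenized hypergeometric operator presents a twistor $\cD$-module.
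\end{abstract}

\maketitle

\section{Introduction}

Sabbah and Mochizuki (see \cite{Sa05,Mo11,Mo15}) have developed twistor $\cD$-modules as a form of Hodge theory which applies to all semisimple holonomic $\cD$-modules. Such an object consists of two $\cR$-modules, which are families of differential systems with a parameter $z$, and of a pairing with values in distributions. The irregular mixed Hodge modules of \cite{Sa18} are found among the integrable objects, those with an action of $z^2\partial_z$. The general existence theorem rests on a nonlinear differential equation and gives no formula for these data.

A natural test case is the hypergeometric module $\cH(\alpha;\beta)$ of type $(n,m)$ on $\Gm$. It is the fibre at $z=1$ of
\begin{equation}\label{eq:naive}
\wH(\alpha;\beta)=\cR/\cR H,\qquad H=\prod_{i=1}^n z(t\partial_t-\alpha_i)-t\prod_{j=1}^m z(t\partial_t-\beta_j).
\end{equation}
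Casta\~no Dom\'inguez and Sevenheck \cite{CDS} showed that $\wH(\alpha;\beta)$ underlies an irregular Hodge module if $m=0$ and the parameters are real. With Reichelt they treated $m>0$ in \cite[Thm.~5.7]{CDRS}, under three assumptions: the parameters are real, the system is irreducible, and the $\alpha_i$ and the $\beta_j$ lie on complementary arcs of $\RR/\ZZ$. For irreducible systems, the Hodge numbers are known for all real parameters \cite{Fe,SY}, and the irregular Hodge filtration for rational ones \cite{QX}. These works describe the filtered $\cD$-module and not the twistor object. Recently Hammer \cite{Ha} computed the whole twistor object, pairing included, for complex parameters in rank one and for a confluent family of rank two. He works in the purely imaginary class, where the parabolic weights are fixed by the exponents. In several variables, the $\cR$-modules of GKZ systems are described for special real parameters in \cite{MoG,RS} and \cite[\S4]{CDRS}.

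In this paper we drop the three assumptions, and we allow any rank, any parabolic weights and any number of variables. Following Loeser and Sabbah \cite{LS2}, we regard a simple object on a torus $T=\Gm^r$ as hypergeometric if its Euler characteristic is one. This is the setting of the Horn systems, whose study is proposed in the introduction of \cite{CDRS}. To nonzero vectors $b_1,\dots,b_N\in\ZZ^r$ and parameters $u_1,\dots,u_N\in\RR\times\CC$ we attach a simple twistor $\cD$-module on $T$. Its $\cR$-module is spanned by products of Gamma factors, one for each chamber of a periodic arrangement of real hyperplanes which moves with $z$. Its pairing is the inverse Mellin transform of a product of Gamma quotients (Theorem~\ref{thm:triple}). Our main result, Theorem~\ref{thm:class}, says that up to translation and shift of weight \emph{every simple twistor $\cD$-module of Euler characteristic one on $T$ is of this form}. It also lists complete invariants and singles out the irregular Hodge modules.

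In one variable we obtain an explicit mixed twistor $\cD$-module over $\cH(\alpha;\beta)$ with no assumption on $\alpha\in\CC^n$ and $\beta\in\CC^m$ (Theorem~\ref{thm:onevar}). For irreducible systems with real parameters and $n,m\ge1$ it is easy to describe. Choose the parameters in an interval of length one, so that in increasing order they form nonempty groups $(\alpha_i)_{i\in I_1},(\beta_j)_{j\in J_1},\dots,(\alpha_i)_{i\in I_d},(\beta_j)_{j\in J_d}$. Then the $\cR$-module has generators $e_0,\dots,e_d$ and relations
\begin{equation}\label{eq:blocks}
e_d=te_0,\qquad \prod_{i\in I_\nu}z(t\partial_t-\alpha_i)\,e_{\nu-1}=\prod_{j\in J_\nu}z(t\partial_t-\beta_j)\,e_\nu\quad(1\le\nu\le d).
\end{equation}
It needs $d$ generators, so the assumption on the arcs says precisely that it is cyclic. Theorem~\ref{thm:sharp} determines all irreducible systems for which \eqref{eq:naive} itself underlies a twistor $\cD$-module. The answer depends on the representatives of the parameters modulo $\ZZ$, and it shows that the representatives in \cite[Thm.~5.7]{CDRS} have to be chosen differently (Remark~\ref{rem:correction}).

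As in \cite{CDRS}, the objects are built as Fourier transforms of direct images from a torus. No Hodge filtration is available for nonreal parameters, so we compute the direct image on a toric resolution. Toric compactifications are used in a similar way in \cite{MoG}, and the presentations which come out are of the type introduced by Borisov and Horja \cite{BH}. The classification adapts the convolution arguments of Katz \cite{Ka}, Loeser--Sabbah \cite{LS2} and Gabber--Loeser \cite{GL}; the additional task is to control the dependence on $z$. The shape of our formulas is suggested by the theory of periodic monopoles \cite{CK,MoP}, which the proofs do not use.

\section{Preliminaries on mixed twistor $\cD$-modules}

Put $\UU=\RR\times\CC$, and identify $\RR$ with $\RR\times\{0\}$. For $u=(a,\omega)\in\UU$ set
\[
\fe_u(z)=\omega+az-\bar\omega z^2,\qquad \fp_u(z)=a-2\re(\bar\omega z).
\]
Up to signs these are the eigenvalue and parabolic weight functions of \cite[\S2.1]{Mo15}. Both are $\RR$-linear in $u$, and the polynomial $\fe_u$ determines $u$. We apply them to vectors entrywise. We write $\sigma(z)=-1/\bar z$, denote the standard basis vectors by $1_i$, and put $\one=\sum_i1_i$.

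For a smooth quasi-projective variety $X$, let $\MTM(X)$ be the category of algebraic mixed twistor $\cD$-modules \cite[Ch.~14]{Mo15}. We impose neither integrability nor any condition on the KMS spectrum. The module \emph{underlying} $\cT=(\cM_1,\cM_2,C)$ is $\cM_2$. We say that an integrable object lies in $\IrrMHM(X)$ if its $*$-extension to a projective completion is an irregular mixed Hodge module.

Fix $z_0\in\CC$. Let $A=\CC\{z-z_0\}$, and let $K$ be an algebraic closure of its fraction field. As an abstract field $K$ is isomorphic to $\CC$, so the theory of algebraic $\cD$-modules applies over $K$. On a projective completion $\overline X$, the module $\cM_2$ is good near $\{z_0\}\times\overline X$, hence algebraic over $A$ by GAGA. Its restriction to $X$ is the \emph{germ} $M(\cT)$ of $\cT$ at $z_0$. We put $M_K(\cT)=K\otimes_AM(\cT)$, which is a holonomic $\cD$-module on $X_K$. On affine varieties we identify modules with their global sections. Finally, let
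\[
E=\{\fe_u/z: u\in\UU\}\subset K .
\]
This is a real vector space, and $E\cap\CC=\RR$.

We use the following facts from the general theory.

\begin{enumerate}
\item[(T1)] (\cite[Ch.~17--19]{Mo11}, \cite[Ch.~7]{Mo15}.) The category $\MTM(X)$ is abelian of finite length. The functor $M$ is exact and faithful, and $M(\cT)$ has no $A$-torsion. The characteristic variety of $M_K(\cT)$ lies in a conic Lagrangian variety defined over $\CC$. A simple object is pure, polarizable, and has strict support; in particular its germ has no nonzero section with smaller support.

\item[(T2)] (\cite[Ch.~3, 11, 14]{Mo15}.) The derived categories have direct images $f_*$, left adjoints $f^*$ and external products, with the usual compatibilities. For a smooth projection, $f^*$ is the inverse image of $\cR$-modules up to shift. For projective $f$, the functor $f_*$ is the direct image of $\cR$-triples. Global sections of the associated right modules then define sections of $\cH^0f_*$, and their pairing is the push-forward of the original pairing, viewed as a current. For the complement of a hypersurface $D$, the direct image is $\cT[*D]=(\cM_1[!D],\cM_2[*D],C)$; dually $\cT[!D]=(\cM_1[*D],\cM_2[!D],C)$. Here $\cM[*D]$ is a submodule of the naive localization $\cM(*D)$. Both $\cM[*D]$ and $\cM[!D]$ have naive localization $\cM(*D)$, and the germs of $\cM[*D]$ and $\cM(*D)$ agree over $K$. Thus $M_K$ commutes with all direct images.

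\item[(T3)] For $u\in\UU^N$ there is a rank one object $\cK_u$ on $G=\Gm^N$. Both its modules have a generator $x^u$, with
\[
zx_i\partial_{x_i}x^u=\fe_{u_i}x^u,\qquad C(x^u,\sigma^*x^u)=\prod_i|x_i|^{2\fe_{u_i}/z}.
\]
A regular function $\psi$ gives a rank one object $\cE^\psi$ with generator $e^{\psi/z}$ and pairing $e^{\psi/z-z\bar\psi}$. Tensor product with these objects preserves $\MTM$ \cite[Prop.~11.3.3]{Mo15}.

\item[(T4)] (\cite[Ch.~5, \S11.2]{Mo15}.) Let $Y\supset G$ be a smooth toric variety, and divide the components of its boundary $D$ into two sets $D'$ and $D''$. As a right module, the germ of $\cK_u[*D'][!D'']$ is $\cL\otimes_{V_0\cR_Y}\cR_Y$. Here $V_0\cR_Y$ is the ring of logarithmic operators. The line bundle $\cL$ is spanned on each toric chart by the forms $x^{k+u}\,dx/x$, $k\in\ZZ^N$, such that for every ray generator $v$ of the chart, $\ip v{k+\fp_u(z_0)}$ is $\ge0$ if $v$ belongs to $D'$ and $>0$ if $v$ belongs to $D''$.

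\item[(T5)] Let $\cT\in\MTM(\Gm^r)$, $e\in M_K(\cT)$ and $\theta_j=t_j\partial_{t_j}$. Strict specializability along $t_1=0$ and $t_1=\infty$ \cite[\S2.1.2]{Mo15} gives, for either sign, a nonzero polynomial $q$ with roots in $E$ such that
\[
q(\theta_1)e\in\sum_{j\ge1}t_1^{\pm j}\,K[t_2^{\pm1},\dots,t_r^{\pm1}]\langle\theta_1,\dots,\theta_r\rangle\, e .
\]
If $\cT$ is integrable, its KMS spectrum is real, and the roots can be taken in $\RR$.
\end{enumerate}

A \emph{twist} of $\cT$ is its tensor product with a pure twistor structure of rank one. Such structures are classified by their weight, and a twist does not change the isomorphism class of the underlying module. Multiplying $C$ by $cz^j$, with $c\in\CC^*$ and $j\in\ZZ$, is a twist. We therefore suppress the constants and the powers of $z$ which enter the definition of direct images.

\section{Toric direct images and their Fourier transforms}\label{sec:toric}

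Let $T=\Gm^r$, with coordinates $t_1,\dots,t_r$. Put $s_j=z\theta_j$, $S=A[s_1,\dots,s_r]$ and $R=A[t^{\pm1}]\langle s\rangle$, so that $t^\mu f(s)=f(s-z\mu)t^\mu$ for $\mu\in\ZZ^r$. Let $B$ be an integer $N\times r$ matrix with nonzero rows $b_1,\dots,b_N$. Let $u\in\UU^N$, with entries $u_i=(a_i,\omega_i)$. Set
\[
\ell_{i,j}=\ip{b_i}s-\fe_{u_i}(z)-jz\in S\qquad(1\le i\le N,\ j\in\ZZ).
\]

\begin{definition}
For $p\in\RR^N$ let
\[
\Lambda(p)=\{k\in\ZZ^N: k+p\in\RR_{>0}^N+B\RR^r\}.
\]
Let $\Pi(p)$ be the $S$-module with generators $g_k$, $k\in\Lambda(p)$, and relations $g_{k+1_i}=\ell_{i,k_i}g_k$ for $k\in\Lambda(p)$ and $1\le i\le N$. It is an $R$-module through $t^\mu g_k=g_{k+B\mu}$.
\end{definition}

Let $\pi:G\to T$ be the homomorphism with $t^\mu\circ\pi=x^{B\mu}$. Put $Z=\mathbb A^N\times T$, and let $\iota:G\to Z$ be the map $x\mapsto(x,\pi(x))$. The cone
\[
\tau=\Big\{v\in\RR^N_{\ge0}:\sum v_ib_i=0\Big\}
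\]
has dual $\RR^N_{\ge0}+B\RR^r$, which is generated by the exponents of the components of $\iota$ and of the $t_j^{-1}\circ\pi$. Hence the affine toric variety of $\tau$ is finite over $Z$. Choose a projective toric resolution $Y$ of it, with boundary $D$. Then $\iota$ extends to a projective morphism $\bar\iota:Y\to Z$. By duality of cones, $k\in\Lambda(p)$ if and only if $\ip v{k+p}>0$ for all ray generators $v$ of $Y$.

Let $\epsilon\in\RR^N$. Let $D'$ consist of the components with $\ip v\epsilon>0$, and $D''$ of the others. With $\psi=x_1+\dots+x_N$ and the projection $\pr:Z\to T$, we define
\[
\cN^\epsilon=\cH^0\bar\iota_*\big(\cK_u[*D'][!D'']\big),\qquad
\cT^\epsilon=\cH^0\pr_*(\cN^\epsilon\otimes\cE^\psi).
\]
The choices $\epsilon=0$ and $\epsilon=\one$ correspond to $\cK_u[!D]$ and $\cK_u[*D]$. Put $p^\epsilon=\fp_u(z_0)+\delta\epsilon$, with $\delta>0$ small. The numbers $\ip vk$ are integers, so the conditions in (T4) read $\ip v{k+p^\epsilon}>0$ for both kinds of rays, and $\Lambda(p^\epsilon)$ does not depend on $\delta$.

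\begin{proposition}\label{prop:toric}
Put $\xi_i=-z\partial_{x_i}$. As a module over $S[\xi_1,\dots,\xi_N]$, the germ of $\cN^\epsilon$ has generators $\eta_k$, $k\in\Lambda(p^\epsilon)$, and relations
\begin{equation}\label{eq:eta}
\xi_i\eta_{k+1_i}=\ell_{i,k_i}\eta_k .
\end{equation}
Moreover $x_i\eta_k=\eta_{k+1_i}$ and $t^\mu\eta_k=\eta_{k+B\mu}$.
\end{proposition}

\begin{proof}
We first compute the cohomology of $\cL$. The fan of $Y$ triangulates the polytope $\tau\cap\{\sum v_i=1\}$. By \cite[Thm.~9.1.3]{CLS}, the part of degree $k$ of $H^j(Y,\cL)$ is the reduced cohomology $\widetilde H^{j-1}$ of the full subcomplex on the vertices with $\ip v{k+p^\epsilon}\le0$. This subcomplex is a deformation retract of the convex subset of the polytope given by the same inequality: let the barycentric coordinates of the other vertices decrease to zero. It is therefore empty or contractible. So $\cL$ has no higher cohomology, and $H^0(Y,\cL)$ is free over $A$ on the forms $x^{k+u}dx/x$ with $k\in\Lambda(p^\epsilon)$.

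The logarithmic tangent bundle of $Y$ is free on the $x_i\partial_{x_i}$. The Spencer complex $\cL\otimes\bigwedge^\bullet\CC^N\otimes_{\cO_Y}\cR_Y$ is a locally free resolution of $\cL\otimes_{V_0\cR_Y}\cR_Y$. Indeed, on a toric chart with coordinates $y_j$ it is the Koszul complex of operators $zy_j\partial_{y_j}+c_j$, with $c_j\in A$, whose symbols form a regular sequence. After tensoring with the transfer module, its terms are direct sums of copies of $\cL$, hence acyclic. Thus the right module $M(\cN^\epsilon)$ is the quotient of $H^0(Y,\cL)\otimes_{\cO(Z)}\cR(Z)$ by the relations
\[
\eta_k\cdot\big(zx_i\partial_{x_i}+\ip{b_i}s\big)=-(\fe_{u_i}+k_iz)\,\eta_k,\qquad \eta_k=x^{k+u}\frac{dx}x\otimes1 .
\]
We pass to left modules with the volume form $dx\wedge dt/t$. The tensor product becomes $\bigoplus_kS[\xi]\eta_k$, and the relations become \eqref{eq:eta}. Multiplication by $x_j$ or $t^\mu$ takes the relation with indices $(i,k)$ to the one with indices $(i,k+1_j)$ or $(i,k+B\mu)$. Hence the relations span the same submodule over $S[\xi]$ as over $\cR(Z)$.
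\end{proof}

Let $\overline Z=(\mathbb P^1)^N\times T$ and $D_\infty=\overline Z\setminus Z$. The next lemma plays the role of \cite[Lem.~3.6]{CDRS}.

\begin{lemma}\label{lem:infinity}
Let $\cM$ be the naive direct image of $M(\cN^\epsilon\otimes\cE^\psi)$ on $\overline Z$. The only $\cR_{\overline Z}$-submodule $\cM'\subset\cM$ with $\cM'(*D_\infty)=\cM$ is $\cM$.
\end{lemma}

\begin{proof}
Consider the chart with coordinates $y_i=1/x_i$ for $i\in I$ and $x_i$ for $i\notin I$. The $\xi_i$ are regular on it, so the sections $\tilde\eta_k=\eta_k\otimes e^{\psi/z}$ generate $\cM$ there. By \eqref{eq:eta},
\begin{equation}\label{eq:twisted}
x_i\tilde\eta_k=(z\partial_{x_i}x_i+\ell_{i,k_i})\,\tilde\eta_k ,
\end{equation}
and the operator on the right is regular on $\overline Z$. Let $e$ be the product of $\tilde\eta_k$ with a monomial in the $y_i$. Then $y_ie$ satisfies an equation of the form \eqref{eq:twisted}, with a shifted constant term, so $e=x_iy_ie\in\cR_{\overline Z}\,y_ie$. Since $\cM'$ contains some monomial multiple of $\tilde\eta_k$, it contains $\tilde\eta_k$.
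\end{proof}

\begin{theorem}\label{thm:mixed}
For all $B$, $u$, $\epsilon$ and $z_0$, the germ of $\cT^\epsilon$ is $\Pi(p^\epsilon)$. The module $\Pi(p^\one)$ has no $S$-torsion. If $u\in\RR^N$, then $\cT^\epsilon$ lies in $\IrrMHM(T)$, and
\begin{equation}\label{eq:dz}
z^2\partial_z\,g_k=\Big(cz-\sum_i\ell_{i,k_i}\Big)g_k ,
\end{equation}
where the integer $c$ can be prescribed by tensoring with a complex Hodge structure of rank one.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:infinity} and (T2), the extension $[*D_\infty]$ is the naive one. So the direct image by $\pr$ is computed by the relative de Rham complex of global sections on $Z$. Its top cohomology is
\[
M(\cN^\epsilon)\Big/\sum_i(\xi_i-1)M(\cN^\epsilon).
\]
This is $\Pi(p^\epsilon)$ by Proposition~\ref{prop:toric}, with $g_k$ the class of $\tilde\eta_k$.

We have $\cN^\one=\cH^0\iota_*\cK_u$. The map $\iota$ is a graph embedding into $G\times T$ followed by an affine open embedding. Hence $M_K(\cN^\one)=\bigoplus_{k\in\ZZ^N}K[s]\eta_k$, and $M(\cN^\one)$ has no $S$-torsion by (T1). This module is $\ZZ^N$-graded, with $\deg\eta_k=k$ and $\deg\xi_i=-1_i$. Its quotient by the $\xi_i-1$ is therefore the degree zero part of its localization at $\xi_1\cdots\xi_N$, which again has no $S$-torsion.

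For real $u$, the object $\cK_u$ comes from a unitary local system. By \cite[Cor.~0.5]{Sa18}, objects and morphisms obtained from mixed Hodge modules by localizations, exponential twists and projective direct images belong to $\IrrMHM$. This applies to $\cT^\epsilon$. Formula \eqref{eq:dz} follows from $z^2\partial_ze^{\psi/z}=-\psi e^{\psi/z}$, since the class of $x_i\tilde\eta_k$ is $\ell_{i,k_i}g_k$.
\end{proof}

\section{Twistor $\cD$-modules of Euler characteristic one}

We keep the notation of Section~\ref{sec:toric}. Consider the rational functions of $s$ with coefficients meromorphic in $z$, multiplied by a symbol $\gamma_0$. Define $\gamma_k$, for $k\in\ZZ^N$, and an action of $t$ by
\[
\gamma_{k+1_i}=\ell_{i,k_i}\gamma_k,\qquad t^\mu\big(f(s)\gamma_k\big)=f(s-z\mu)\gamma_{k+B\mu}.
\]
These are the recurrences of $\prod_i(-z)^{c_i}\Gamma(c_i)$, where $c_i=-\ell_{i,k_i}/z$. Put
\begin{equation}\label{eq:stalk}
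\cM(B,u)_{z_0}=\sum_{k\in\Lambda(\fp_u(z_0))}S\gamma_k .
\end{equation}

This module has a geometric description. Write $p=\fp_u(z_0)$, and consider the walls
\[
W_{i,j}=\{h\in\RR^r:\ip{b_i}h=p_i+j\}.
\]
For $h$ on no wall, let $k(h)$ be the least $k\in\ZZ^N$ with $k+p>Bh$ entrywise, and put $\gamma[h]=\gamma_{k(h)}$. The $\gamma[h]$ span \eqref{eq:stalk} over $S$, and $t^\mu\gamma[h]=\gamma[h+\mu]$. The quotient $\gamma[h']/\gamma[h]$ is a product of factors $\ell_{i,j}^{\pm1}$, one for each pair $(i,j)$ whose wall separates $h$ from $h'$.

\begin{lemma}\label{lem:simple}
The $\cD$-module $K\otimes_A\cM(B,u)_{z_0}$ is simple.
\end{lemma}

\begin{proof}
Let $M'$ be a nonzero submodule. Fix $h$ and a point $c\in K^r$. It suffices to show that $\gamma[h]$ lies in the localization of the $K[s]$-module $M'$ at $c$.

Let $J$ be the finite set of pairs $(i,j)$ with $\ell_{i,j}(c)=0$. A real linear relation $\sum_J\lambda_{ij}b_i=0$ implies $\sum_J\lambda_{ij}\fe_{u_i+j}=0$ in $K$. Then $\sum_J\lambda_{ij}(u_i+j)=0$, and so $\sum_J\lambda_{ij}(p_i+j)=0$. Hence the walls indexed by $J$ have a common point. The component of their complement which contains $h$ is thus a translate of an open cone, and it contains $h+\mu$ for a Zariski dense set of $\mu\in\ZZ^r$.

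Now $M'$ contains $f(s)\gamma[h]$ for some polynomial $f\ne0$, and therefore all $f(s-z\mu)\gamma[h+\mu]$. Choose $\mu$ in the above set with $f(c-z\mu)\ne0$. Then both $f(s-z\mu)$ and $\gamma[h+\mu]/\gamma[h]$ are units at $c$.
\end{proof}

The unitary characters of $T(\CC)\cong(\RR\times S^1)^r$ are the functions $t^w\bar t^{w'}$ with $w-w'\in\ZZ^r$ and $\re(w+w')=0$. The Mellin transform of a tempered distribution on this group is its Fourier transform, formally its integral against $t^w\bar t^{w'}$ for a Haar measure. For $c-c'\in\ZZ$ and $\re(c+c')>0$ put
\[
\Gamma_z(c,c')=(-z)^{c-c'}\frac{\Gamma(c)}{\Gamma(1-c')}=z^{c-c'}\frac{\Gamma(c')}{\Gamma(1-c)} .
\]
The two expressions agree by the reflection formula, and together they show that there are no poles in this range.

\begin{theorem}\label{thm:triple}
The modules \eqref{eq:stalk} are the germs of an $\cR$-module $\cM(B,u)$ on $T$. It has a unique sesquilinear pairing $C$ with the following property. Let $|z_0|=1$, $k\in\Lambda(\fp_u(z_0))$ and $l\in\Lambda(\fp_u(-z_0))$, with $k_i+l_i+2a_i>0$ for all $i$. Then, for $z$ near $z_0$ on the unit circle, $C(\gamma_k,\sigma^*\gamma_l)$ is the tempered distribution with Mellin transform
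\begin{equation}\label{eq:pairing}
\prod_{i=1}^N\Gamma_z\Big(\ip{b_i}w+k_i+\frac{\fe_{u_i}}z,\ \ip{b_i}{w'}+l_i+\frac{\fe_{u_i}}z\Big).
\end{equation}
The triple $\cT(B,u)=(\cM(B,u),\cM(B,u),C)$ is a simple polarizable twistor $\cD$-module of weight zero. If $u\in\RR^N$, it lies in $\IrrMHM(T)$.
\end{theorem}

\begin{proof}
Let $\cT$ be the image of the natural morphism $\cT^0\to\cT^\one$. We show that it is the stated triple, up to twist.

\emph{The modules.} Any two elements of $\Lambda(p^\one)$ have a common upper bound, so $g_k\mapsto\gamma_k$ becomes an isomorphism over the fraction field of $S$. By Theorem~\ref{thm:mixed}, this map is injective on $\Pi(p^\one)$. The germ of $\cT$ is the image of $\Pi(p^0)$, which is \eqref{eq:stalk}. These identifications agree for nearby $z_0$, because $\gamma_k$ is always the class of the same form. By Lemma~\ref{lem:simple} and (T1), $\cT$ is simple, hence pure and polarizable. For real $u$ it is the image of a morphism in the abelian subcategory $\IrrMHM$ \cite[Thm.~0.2]{Sa18}.

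The first entry of the triple $\cN^0$ is the second entry of $\cN^\one$, and conversely. For these two objects, tensored with $\cE^\psi$, Lemma~\ref{lem:infinity} shows that $\cM_i[!D_\infty]\to\cM_i[*D_\infty]$ is onto for $i=1,2$. So the morphism of triples from $[!D_\infty]$ to $[*D_\infty]$ has a kernel with vanishing first entry and a cokernel with vanishing second entry. It is therefore an isomorphism, and both entries are extended naively across $D_\infty$. It follows that $\cT^0\to\cT^\one$ is given by $\Pi(p^0)\to\Pi(p^\one)$ in both entries. Hence both entries of $\cT$ are $\cM(B,u)$.

\emph{The pairing on $Y$.} Put $\kappa=k+\fe_u/z$ and $\kappa'=l+\fe_u/z$. Let $d^\times x$ be the Haar measure on $G$ whose factors are $d\rho\,d\vartheta/(\pi\rho)$ in polar coordinates. In $\cK_u[!D]$, the pairing of $x^{k+u}dx/x$ with $x^{l+u}dx/x$ is a current on $Y$, which equals $x^\kappa\bar x^{\kappa'}d^\times x$ on $G$. For $|z|=1$ we have $\re(\kappa_i+\kappa_i')=k_i+l_i+2a_i>0$, so this density is locally integrable on $Y$.

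Let $\Psi$ be the difference between the current and the density. In a toric chart, let $y_j$ be the coordinates which define $D$, and $v_j$ the corresponding ray generators. Both terms of $\Psi$ are eigenvectors for the right action of $y_j\partial_{y_j}$, with eigenvalue $-\ip{v_j}\kappa$. Locally $\Psi$ is killed by $\prod_jy_j^L$ for some $L$. Applying $\prod_j\partial_{y_j}^L$ gives
\[
\prod_j\prod_{\nu=0}^{L-1}\big(\ip{v_j}\kappa+\nu\big)\cdot\Psi=0 .
\]
No factor vanishes identically in $z$, since $\ip{v_j}{k+\fp_u(z_0)}+\nu>0$. As $\Psi$ is continuous in $z$, we get $\Psi=0$.

\emph{The pairing at infinity.} Let $\Phi_{k,l}$ be the current on $\overline Z$ obtained by pairing $\tilde\eta_k$ with $\tilde\eta_l$. We have just seen that on $Z$ it is the measure $\iota_*(\phi\,d^\times x)$, where $\phi=x^\kappa\bar x^{\kappa'}e^{\psi/z-z\bar\psi}$. Its push-forward to $T$ is $C(\gamma_k,\sigma^*\gamma_l)$.

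The vector fields $X_i=x_i\partial_{x_i}+\ip{b_i}\theta$ are holomorphic on $\overline Z$ and tangent to $D_\infty$. For a test function $F$ on $\overline Z$, equation \eqref{eq:twisted} and sesquilinearity give
\[
\ip{\Phi_{k,l}}{(X_i+\kappa_i)F}=-z^{-1}\ip{\Phi_{k+1_i,l}}F,\qquad
\ip{\Phi_{k,l}}{(\overline X_i+\kappa'_i)F}=z\ip{\Phi_{k,l+1_i}}F .
\]
Consequently $\ip{\Phi_{k,l}}{\Delta_iF}=\ip{\Phi_{k,l}}F$, where
\[
\Delta_iF=\big(1-(X_i+\kappa_i)(\overline X_i+\kappa_i')\big)\frac F{1+|x_i|^2}.
\]
Put $\Delta=\Delta_1\cdots\Delta_N$. Then $\Delta^LF$ is a smooth multiple of $\prod_i(1+|x_i|^2)^{-L}$. Let $f$ be a test function on $T$. Over the support of $f$ the current $\Phi_{k,l}$ has finite order. For large $L$ we may thus cut off $\Delta^Lf$ near $D_\infty$ and pass to the limit. This gives the absolutely convergent integral
\begin{equation}\label{eq:regularized}
\ip{C(\gamma_k,\sigma^*\gamma_l)}f=\int_G\phi\cdot\Delta^L(f\circ\pi)\,d^\times x ,
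\end{equation}
in which $X_i$ acts as $x_i\partial_{x_i}$.

Expand $f$ in unitary characters. The coefficients decrease rapidly, so the expansion may be exchanged with the integral \eqref{eq:regularized}. For the character $t^w\bar t^{w'}$, the integral is a product of $N$ factors
\[
\int_{\CC^*}x^c\bar x^{c'}e^{x/z-z\bar x}\,\Delta_{c,c'}^L(1)\,d^\times x .
\]
Here $(c,c')$ runs through the arguments in \eqref{eq:pairing}, and $\Delta_{c,c'}$ is defined like $\Delta_i$, with $(c,c')$ in place of $(\kappa_i,\kappa_i')$. For fixed $c-c'$, such a factor is holomorphic in the strip $0<\re(c+c')<2L$. Suppose that $\re(c+c')<1/2$. Replace the function $1$ by a radial cutoff, remove $\Delta_{c,c'}^L$ by integration by parts, integrate over the angle, and let the cutoff tend to $1$. The result is Weber's integral of a Bessel function,
\[
2(-z)^{c-c'}\int_0^\infty\rho^{c+c'-1}J_{c-c'}(2\rho)\,d\rho=\Gamma_z(c,c').
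\]
Analytic continuation now proves \eqref{eq:pairing}.

\emph{Uniqueness and weight.} All $k$ and $l$ with large entries satisfy the hypotheses. By Lemma~\ref{lem:simple}, every element of \eqref{eq:stalk} is moved into $R\gamma_k$ by some nonzero element of $A$, and the same holds at $-z_0$. Pairings are continuous in $z$, so \eqref{eq:pairing} determines $C$. The equality of the two expressions for $\Gamma_z$ shows that $C$ is Hermitian. The triple is thus equal to its Hermitian adjoint, which has the opposite weight.
\end{proof}

We turn to the classification. The \emph{difference module} of $\cT\in\MTM(T)$ is the vector space $K(\theta)\otimes_{K[\theta]}M_K(\cT)$, with its semilinear action of the $t^\mu$. By \cite{LS2}, its dimension is the de Rham Euler characteristic of $M_K(\cT)$. By (T2), this is the alternating sum of the ranks of the twistor structures $H^j(T,\cT)$. We call this number, which does not depend on $z_0$, the \emph{Euler characteristic} $\chi(\cT)$.

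Let $\mathcal P\subset\ZZ^r$ contain one vector from each pair $\pm b$ of primitive vectors. For $c\in T(K)$, let $\delta_c$ be the one-dimensional difference module with a generator on which $t^\mu$ acts by $c^\mu$. For $b\in\mathcal P$ and $\lambda\in K$, define $\Gamma_{b,\lambda}$ in the same way, with $t^\mu$ acting by $\prod_{0\le j<\ip b\mu}(\ip b\theta-\lambda-j)$ when $\ip b\mu\ge0$. The Ore--Sato theorem \cite[Prop.~1.1.4]{LS1} says that every one-dimensional difference module is isomorphic to
\begin{equation}\label{eq:OS}
\delta_c\otimes\bigotimes_{(b,\lambda)\in\mathcal P\times K/\ZZ}\Gamma_{b,\lambda}^{\otimes n(b,\lambda)}
\end{equation}
for a unique $c$ and a unique finite integral sum $\sum n(b,\lambda)[b,\lambda]$. If $\chi(\cT)=1$, we denote this sum by $\dv\cT$. In $\dv\cT(B,u)$, a row $b_i\in\mathcal P$ contributes $[b_i,\fe_{u_i}/z]$, and a row $b_i\in-\mathcal P$ contributes $-[-b_i,-\fe_{u_i}/z]$.

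\begin{lemma}\label{lem:exponents}
Let $\chi(\cT)=1$. If $[b,\lambda]$ occurs in $\dv\cT$, then $\lambda\in E$. If moreover $\cT$ is integrable, then $\lambda\in\RR$.
\end{lemma}

\begin{proof}
First let $r=1$ and $\lambda\notin E$. Choose $e\in M_K(\cT)$ with nonzero image in the difference module. Let $o_j$ be the order at $\theta=\lambda$ of the rational function $t^je/e$. Then $o_{j+1}-o_j$ is the order of $te/e$ at $\lambda-j$. So $o_j$ takes constant values $o_\pm$ for $\pm j\gg0$, and the multiplicity of $\lambda$ in $\dv\cT$ is $\pm(o_+-o_-)$. Multiply the relations of (T5) by $t^j$. Since $q(\lambda-j)\ne0$, there are $j'>j$ and $j''<j$ with $o_{j'}\le o_j$ and $o_{j''}\le o_j$. Iteration gives $o_+\le o_-$ and $o_-\le o_+$, so the multiplicity is zero.

For general $r$, choose coordinates on $T$ such that every $b=(d,b')\in\ZZ\times\ZZ^{r-1}$ occurring in $\dv\cT$ has $d\neq0$. Write $\theta=(\theta_1,\theta')$. For $a\in\RR^{r-1}$, tensor $\cT$ with $\cK_{(0,-a)}$, and let $\cT_a$ be $\cH^0$ of the direct image by $t_1$. Then $M_K(\cT_a)=M_K(\cT)/(\theta'-a)M_K(\cT)$.

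The space $M_K(\cT)$ has countable dimension. After inverting countably many nonzero polynomials in $\theta$, it thus becomes free on the standard generator of \eqref{eq:OS}. For $a$ outside a null set, none of these polynomials vanishes identically on the line $\theta'=a$. The difference module of $\cT_a$ is then the restriction of \eqref{eq:OS} to this line. The factor $\Gamma_{b,\lambda}$ contributes to its divisor, with a common sign, the classes
\[
(\lambda+j-\ip{b'}a)/d\in K/\ZZ\qquad(j\in\ZZ/d).
\]
For fixed $b$ and distinct $\lambda\in K/\ZZ$, these sets are disjoint. For distinct $b$ they are disjoint for almost all $a$, because the vectors $b'/d$ are distinct. So nothing cancels, and the case $r=1$ gives $(\lambda-\ip{b'}a)/d\in E$. Hence $\lambda\in E$.

If $\cT$ is integrable, so is $\cT_a$, and the proof works with $\RR$ in place of $E$.
\end{proof}

\begin{lemma}\label{lem:point}
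Let $\cT$ be simple with $\chi(\cT)\ne0$. Then $M_K(\cT)$ has no $K[\theta]$-torsion. If $\chi(\cT)=1$ and $\dv\cT=0$, then $\cT$ is a pure twistor structure of rank one supported at a point of $T(\CC)$.
\end{lemma}

\begin{proof}
Suppose that there is torsion. Choose $e\in M_K(\cT)$ whose annihilator in $K[\theta]$ is a nonzero prime ideal. Let $V$ be its zero set, and $L\subset\ZZ^r$ the group of integral translations which preserve $V$. The modules $K[\theta]t^\mu e$, for $\mu$ in distinct cosets of $L$, have pairwise incomparable associated primes, so their sum is direct. Hence the Gelfand--Kirillov dimension of $M_K(\cT)$ is at least $\dim V+r-\operatorname{rk}L$. By holonomicity, $\dim V\le\operatorname{rk}L$. Therefore $V$ is a translate of the proper subspace $K\otimes L$.

After a change of coordinates we thus have $\theta_1e=\lambda e$ with $\lambda\in K$. In (T5), the right-hand side is a sum of eigenspaces of $\theta_1$ for eigenvalues other than $\lambda$. So $q(\lambda)=0$ and $\lambda\in E$. Tensoring $\cT$ with an object from (T3), we may assume that $\lambda=0$.

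Let $f:T\to\Gm^{r-1}$ forget $t_1$. The lowest cohomology $\cT'=\cH^{-1}f_*\cT$ is nonzero, since $M_K(\cT')=\ker\theta_1$. By adjunction there is a nonzero morphism $f^*\cT'[1]\to\cT$ in $\MTM(T)$, which is onto because $\cT$ is simple. But $M_K(f^*\cT'[1])=K[t_1^{\pm1}]\otimes M_K(\cT')$ is a torsion module. This contradicts $\chi(\cT)\ne0$.

Now let $\chi(\cT)=1$ and $\dv\cT=0$. Then $M_K(\cT)$ embeds in some $\delta_c$. The $K[\theta]$-span of the generator of $\delta_c$ is the simple $\cD$-module supported at $c$. It has nonzero intersection with $M_K(\cT)$, so it is contained in it. The cotangent space at $c$ is then a component of a Lagrangian variety defined over $\CC$, whence $c\in T(\CC)$. By flatness of $K$ over $A$, the germ $M(\cT)$ has a nonzero section supported at $c$. So $\cT$ has support $\{c\}$ by (T1), and its rank there is $\chi(\cT)=1$.
\end{proof}

Call $(B,u)$ \emph{reduced} if all rows $b_i$ are primitive and there is no pair $i,j$ with $b_i+b_j=0$ and $u_i+u_j\in\ZZ$. We allow $N=0$, in which case $\cT(B,u)$ is supported at the identity.

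\begin{theorem}\label{thm:class}
Let $\cT\in\MTM(T)$ be simple with $\chi(\cT)=1$.
\begin{enumerate}
\item $\cT$ is a twist of a translate of $\cT(B,u)$, for some reduced pair $(B,u)$.
\item The weight, the translation in $T(\CC)$ and the multiset of the pairs $(b_i,u_i\bmod\ZZ)$ form a complete set of invariants of $\cT$. In particular, $\cT$ is determined up to twist by its difference module.
\item The following are equivalent: $\cT$ has an integrable structure; $\cT$ comes from $\IrrMHM(T)$; all $u_i$ are real.
\end{enumerate}
\end{theorem}

\begin{proof}
Convolution, the direct image of the external product under the multiplication of $T$, makes the Grothendieck group of $\MTM(T)$ a commutative ring. Under $M_K$ it becomes the derived tensor product over $K[\theta]$, so it induces the tensor product of difference modules. Hence the simple objects with $\chi=0$ span an ideal. The quotient ring is free, as a group, on the isomorphism classes of simple objects with $\chi>0$.

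In the convolution of two objects with $\chi=1$, the cohomology in degree zero has $\chi=1$, and the other cohomologies have $\chi=0$. So exactly one simple constituent survives in the quotient ring. The classes of simple objects with $\chi=1$ therefore form a commutative monoid, on which $\dv$ is additive. By Lemma~\ref{lem:point}, the elements with divisor zero are invertible, and they act by translations and twists.

By Lemma~\ref{lem:exponents} there is a reduced pair with $\dv\cT(B,u)=\dv\cT$. Then
\[
P_1=[\cT]\cdot[\cT(-B,-u)]\quad\text{and}\quad P_2=[\cT(B,u)]\cdot[\cT(-B,-u)]
\]
have divisor zero, and $[\cT]\cdot P_2=[\cT(B,u)]\cdot P_1$. This proves (1).

For a reduced pair, the multiset in (2) can be read off from the divisor. It determines $\cT(B,u)$, because $\cK_u$ depends only on $u$ modulo $\ZZ^N$. Translation by $c_0$ multiplies the invariant $c$ of \eqref{eq:OS} by $c_0$, and a twist is determined by its weight. This proves (2). Part (3) follows from Lemma~\ref{lem:exponents} and Theorem~\ref{thm:triple}.
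\end{proof}

For $\alpha\in\CC$ put $u(\alpha)=(\re\alpha,\frac{\sqrt{-1}}2\im\alpha)\in\UU$. This map is $\RR$-linear, and
\[
\fe_{u(\alpha)}(1)=\alpha,\qquad\fp_{u(\alpha)}(z)=\re\alpha-\im\alpha\cdot\im z .
\]

\begin{corollary}
Every simple holonomic $\cD_T$-module of Euler characteristic one is the fibre at $z=1$ of a translate of some $\cM(B,u)$.
\end{corollary}

\begin{proof}
Take $z_0=1$ and all $u_i$ in $u(\CC)$. If $\ell_{i,j}$ vanishes at $(z,s)=(1,c)$, with $c\in\CC^r$, then $\ell_{i,j}=\ip{b_i}{s'}$, where $s'=s-\fe_{u(c)}(z)$. So the localization of \eqref{eq:stalk} at this point is generated by rational functions of $s'$ alone. Its reduction modulo $z-1$ is therefore torsion-free, and the fibre at $z=1$ is $\sum_k\CC[s]\gamma_k|_{z=1}$. The walls of these $\ell_{i,j}$ all pass through $\re c$, so the proof of Lemma~\ref{lem:simple} shows that this fibre is simple.

By the Ore--Sato theorem over $\CC$, every one-dimensional difference module arises in this way, after a translation. A simple module of Euler characteristic one embeds in its difference module, and it is the only simple submodule, since any two nonzero submodules meet.
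\end{proof}

\section{Application to one-dimensional hypergeometric systems}

Let $r=1$ and $N=n+m\ge1$. Let $B$ be the column with $n$ entries $1$ followed by $m$ entries $-1$, and write the parameter vector as $(u_1,\dots,u_n,-u'_1,\dots,-u'_m)$.

For $k\in\ZZ$ we introduce letters $\la_{i,k}$ and $\lb_{j,k}$, with \emph{values} $u_i+k$ and $u'_j+k$. Let $y=(y_1,\dots,y_n;y'_1,\dots,y'_m)$ be a real vector whose entries are distinct modulo $\ZZ$. We give the letters the \emph{heights} $y_i+k$ and $y'_j+k$. Ordered by height, they form an infinite word $(L_\nu)_{\nu\in\ZZ}$, whose values $w_\nu$ satisfy $w_{\nu+N}=w_\nu+1$. Let $Q(y)$ be the $R$-module with generators $f_\nu$ and relations
\[
tf_\nu=f_{\nu+N},\qquad
\begin{cases}
f_\nu=(s-\fe_{w_\nu})f_{\nu-1}&\text{if $L_\nu$ is of type $\la$},\\
f_{\nu-1}=(s-\fe_{w_\nu})f_\nu&\text{if $L_\nu$ is of type $\lb$}.
\end{cases}
\]
If one period of the word consists of the $\la_{i,0}$ followed by the $\lb_{j,1}$, then elimination of all generators but $f_0$ gives
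\begin{equation}\label{eq:cyclic}
Q(y)=R\Big/R\Big(\prod_i(s-\fe_{u_i})-t\prod_j(s-\fe_{u_j'})\Big).
\end{equation}

\begin{lemma}\label{lem:words}
\begin{enumerate}
\item Let $p=(y_1,\dots,y_n,-y'_1,\dots,-y'_m)$. After the substitution $t\mapsto(-1)^mt$, the module $\Pi(p)$ is isomorphic to $Q(y)$.
\item Exchange two adjacent letters, with values $w$ and $w'$, together with all their translates. The isomorphism class of $Q(y)$ does not change if the letters have the same type, or if $\fe_w(z_0)\ne\fe_{w'}(z_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $h$ which is not a height, let $k(h)$ be the least $k$ with $k+p>Bh$. When $h$ increases past a letter of value $w$, one entry of $k(h)$ goes up by one (type $\la$) or down by one (type $\lb$). The corresponding factor $\ell_{i,j}$ is $s-\fe_w$ or $-(s-\fe_w)$, respectively. So we get a map $Q(y)\to\Pi(p)$ by sending $f_\nu$ to $\pm g_{k(h)}$, where $h$ lies between $L_\nu$ and $L_{\nu+1}$ and the sign changes at each $\lb$. These signs account for the substitution.

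For $k\in\Lambda(p)$, the $h$ with $k+p>Bh$ form a nonempty interval. For such $h$ the quotient $\gamma_k/\gamma_{k(h)}$ lies in $S$. Send $g_k$ to this quotient times the corresponding $\pm f_\nu$. The relations of $Q(y)$ show that the result is the same for adjacent $\nu$, hence for the whole interval. This defines the inverse map and proves (1).

Part (2) is clear for letters of the same type. Otherwise let the letters have positions $\nu$ and $\nu+1$, and let $\ell$ and $\ell'$ be the factors of the $\la$ and of the $\lb$. The order $\la\lb$ gives the relations $f_\nu=\ell f_{\nu-1}=\ell'f_{\nu+1}$. As $\ell-\ell'$ is a unit of $A$, we may put $f=(f_{\nu+1}-f_{\nu-1})/(\ell-\ell')$. The relation $\ell f_{\nu-1}=\ell'f_{\nu+1}$ is then equivalent to $f_{\nu-1}=\ell'f$ and $f_{\nu+1}=\ell f$, which are the relations for the order $\lb\la$.
\end{proof}

\begin{theorem}\label{thm:onevar}
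Let $\alpha\in\CC^n$ and $\beta\in\CC^m$ be arbitrary, and put $u_i=u(\alpha_i)$ and $u_j'=u(\beta_j)$. There is an object $\cT(\alpha;\beta)\in\MTM(\Gm)$ with the following properties.
\begin{enumerate}
\item Its germ at any $z_0$ is $Q(y)$, where $y$ is a small perturbation of the vector with entries
\[
\fp_{u_i}(z_0)+\delta\big(\tfrac12-\re\alpha_i\big),\qquad \fp_{u_j'}(z_0)-\delta\re\beta_j\qquad(0<\delta\ll1).
\]
The perturbation lowers the $y_i$ and raises the $y_j'$.
\item Its fibre at $z=1$ is $\cH(\alpha;\beta)$.
\item It is simple if no $\alpha_i-\beta_j$ is an integer. It lies in $\IrrMHM(\Gm)$ if the parameters are real.
\item If both conditions in {\rm(3)} hold and $n,m\geq1$, its underlying module has the presentation \eqref{eq:blocks} and cannot be generated by fewer than $d$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\epsilon$ have the entries $\frac12-\re\alpha_i$ and $\re\beta_j$. Let $\cT(\alpha;\beta)$ be the translate of $\cT^\epsilon$ by $(-1)^m$. Lowering the entries of $p^\epsilon$ slightly does not change $\Lambda(p^\epsilon)$. So (1) follows from Theorem~\ref{thm:mixed} and Lemma~\ref{lem:words}(1).

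Let $z_0=1$. Join $y$ by a segment to a generic vector $y^\circ$ near $(\frac12,\dots,\frac12;0,\dots,0)$. Along the segment the word changes by finitely many periodic exchanges of adjacent letters. Consider letters $\la_{i,k}$ and $\lb_{j,k'}$ with $\alpha_i+k=\beta_j+k'$. Up to the perturbations, their heights differ by $\delta(\frac12+k-k')$ at $y$ and by $\frac12+k-k'$ at $y^\circ$. These numbers have the same sign, so the two letters are never exchanged. By Lemma~\ref{lem:words}(2), $Q(y)\cong Q(y^\circ)$, which is the module \eqref{eq:cyclic}. This proves (2).

If no $\alpha_i-\beta_j$ is an integer, \eqref{eq:cyclic} is simple over $K$ by \cite[Cor.~3.2.1]{Ka}. Together with (T1) and Theorem~\ref{thm:mixed}, this gives (3).

For real parameters the heights do not depend on $z_0$, so the presentation in (1) holds globally in $z$. In the situation of (4), eliminate all $f_\nu$ except those with $L_\nu$ of type $\lb$ and $L_{\nu+1}$ of type $\la$. This gives \eqref{eq:blocks}. At $z_0=0$, consider the two-sided ideal $\fm=Rz+Rs$. Modulo $\fm$, the module \eqref{eq:blocks} is free of rank $d$ over $R/\fm=\CC[t^{\pm1}]$.
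\end{proof}

We finally return to $\wH(\alpha;\beta)$. As in \cite{CDRS}, we make it integrable by requiring that its generator be killed by
\[
P=z^2\partial_z+(n-m)s+\Big(\sum_j\beta_j-\sum_i\alpha_i+N-1\Big)z .
\]
This is consistent because $[P,H]=nzH$. A substitution $t\mapsto\pm1/t$ exchanges $(\alpha;\beta)$ with $(-\beta;-\alpha)$, so it is no restriction to assume $n\ge m$.

\begin{theorem}\label{thm:sharp}
Let $n\ge m$, $\alpha\in\CC^n$ and $\beta\in\CC^m$.
\begin{enumerate}
\item If the parameters are real and $0\le\alpha_i-\beta_j\le1$ for all $i,j$, then $\wH(\alpha;\beta)$ underlies an object of $\IrrMHM(\Gm)$. Irreducibility is not required.
\item Suppose that no $\alpha_i-\beta_j$ is an integer. Then $\wH(\alpha;\beta)$ underlies an object of $\MTM(\Gm)$ if and only if the parameters are real and one of the following holds:
\begin{itemize}
\item $m=0$;
\item $m=1$ and $\sum_i\lfloor\alpha_i-\beta_1\rfloor=0$;
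\item $m\ge2$ and $0<\alpha_i-\beta_j<1$ for all $i,j$.
\end{itemize}
In these cases it underlies an object of $\IrrMHM(\Gm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Under the hypothesis of (1), the heights in Theorem~\ref{thm:onevar} satisfy $0<y_i-y_j'<1$. For $m\ge1$ the underlying module of $\cT(\alpha;\beta)$ is thus \eqref{eq:cyclic}, with generator $g_0$. For $m=0$ we have $\Lambda(p)=\ZZ^N$ for all $p$, so we may use $y^\circ$ and reach the same conclusion. Formula \eqref{eq:dz} with $c=1-N$ gives $Pg_0=0$. This proves (1).

Of the cases in (2), only $m=1$ remains. Sending the generator to $s-z\alpha_i$ defines a morphism of integrable modules $\wH(\alpha+1_i;\beta)\to\wH(\alpha;\beta)$. Modulo $\cR(s-z\alpha_i)$ we have $H\equiv(\beta_1-\alpha_i)tz$. So the image of this morphism is the submodule generated by $z$ and $s$, which does not depend on $i$. The morphism is injective, because its source has no $A$-torsion and is simple over $K$. Hence $\wH(\alpha+1_i;\beta)\cong\wH(\alpha+1_j;\beta)$. If $\sum_i\lfloor\alpha_i-\beta_1\rfloor=0$, these isomorphisms reduce the claim to (1).

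\emph{Necessity.} Suppose that $\wH=\wH(\alpha;\beta)$ underlies $\cT$, and take germs at $z_0=0$. The module $M_K(\cT)$ is simple, and its divisor is $\sum[1,\alpha_i]-\sum[1,\beta_j]$. By Lemma~\ref{lem:exponents}, the parameters lie in $E\cap\CC=\RR$. We may now assume $m\ge1$.

The simple objects $\cT$ and $\cT(\alpha;\beta)$ have the same difference module. By Theorem~\ref{thm:class}, $\wH$ is isomorphic to \eqref{eq:blocks}, and so $d=1$. We obtain an isomorphism
\[
\varphi:\wH\longrightarrow\wH'=\wH(\alpha';\beta'),\qquad \alpha'\in\alpha+\ZZ^n,\quad\beta'\in\beta+\ZZ^m,\quad0<\alpha'_i-\beta'_j<1 .
\]
Let $e$ and $e'$ be the generators, and $H'$ the operator of $\wH'$. Modulo $\fm$, the element $\varphi(e)$ is a nonzero constant times some $t^ke'$. Replacing $e'$ by $t^ke'$ adds $k$ to all entries of $\alpha'$ and $\beta'$, so we may assume $k=0$.

The graded ring of $R$ for the $\fm$-adic filtration is the domain $\CC[z,t^{\pm1}]\langle s\rangle$. Hence the annihilator of $e$ in $\operatorname{gr}_\fm\wH$ is generated by the initial form of $H$, and likewise for $e'$. The two initial forms thus differ by a unit $ct^j$, and inspection shows that they are equal. If $n=m$, this means $H=H'$, and we are done. If $n>m$, the initial form of $H$ is $-t\prod_j(s-z\beta_j)$, so $\beta'=\beta$ up to order.

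Let $n>m$, and embed both modules in their difference modules. Define $F(\theta)=\prod_iF_i(\theta)$ by
\[
F_i=\prod_{0\le j<\alpha_i-\alpha_i'}(\theta-\alpha_i'-j)\ \text{ if }\alpha_i\ge\alpha_i',\qquad
F_i=\prod_{0<j\le\alpha_i'-\alpha_i}(\theta-\alpha_i'+j)^{-1}\ \text{ otherwise}.
\]
Then $HFe'=0$. A periodic rational function is constant, so after multiplying $\varphi$ by a unit of $A$ we have $\varphi(e)=z^\nu Fe'$ for some $\nu\in\ZZ$.

Write $t^ke'=z^{(n-m)k}G_k(\theta)e'$, where $G_k\in\RR(\theta)$ has degree $(n-m)k$. Express $z^\nu Fe'$ as an $S$-linear combination of the $t^ke'$, and take the coefficient of $z^\nu$, with $s=z\theta$. We get
\[
z^\nu Fe'=\sum_kq_k(z,s)\,t^ke',
\]
with homogeneous polynomials $q_k$ of degree $\nu-(n-m)k$. Reduction modulo $\fm$ shows that $q_0$ is a nonzero constant. Thus $\nu=0$ and
\begin{equation}\label{eq:F}
F=q_0+\sum_{k<0}q_k(1,\theta)\,G_k(\theta).
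\end{equation}
In particular $\deg F\le0$. The same argument for $\varphi^{-1}$ gives $\deg F\ge0$. So $\sum\alpha_i=\sum\alpha_i'$, which is the stated condition when $m=1$.

Now let $m\ge2$. For $k<0$ we have
\[
G_k=\prod_{l=0}^{-k-1}\frac{\prod_j(\theta+l-\beta_j)}{\prod_i(\theta+l+1-\alpha'_i)} .
\]
By \eqref{eq:F}, $F-q_0$ vanishes at $\beta_1,\dots,\beta_m$, counted with multiplicity. All zeros of $F$ lie to the right of the interval $[\min\beta_j,\max\beta_j]$, and all poles lie to its left. By Rolle's theorem, $F'$ vanishes somewhere on this interval. But every zero and every pole of $F$ gives a negative term of $F'/F$ there. Hence $F$ has neither zeros nor poles, and $\alpha=\alpha'$.
\end{proof}

\begin{remark}\label{rem:correction}
In \cite[Thm.~5.7]{CDRS} all parameters are taken in $[0,1)$. For these representatives and $n,m\ge1$, Theorem~\ref{thm:sharp} shows that $\wH(\alpha;\beta)$ underlies a twistor $\cD$-module only if every $\beta_j$ is smaller than every $\alpha_i$. In the other configurations with two arcs, the statement becomes correct after shifting the parameters by integers so that $0<\alpha_i-\beta_j<1$. The reason is that the shift made in \cite[Rem.~5.5]{CDRS} preserves the $\cD$-module but not its order filtration.

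The case $n=m=1$ with $0\le\alpha<\beta<1$ can be checked by hand. Here $\wH$ is generated by $e=t^\alpha(1-t)^{\beta-\alpha}$. It contains $ze/(1-t)$ but not $e/(1-t)$, so it is not strictly specializable at $t=1$. The same phenomenon accounts for the difference between the jumping numbers in \cite[Thm.~5.9]{CDRS} and in \cite{SY} when $\alpha_1<\beta<\alpha_n$.
\end{remark}

\end{document}
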